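\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\wh}{\widehat}
\newcommand{\Kalg}{K_0^{\mathrm{alg}}}
\newcommand{\Ktop}{K_{\mathrm{top}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Coker}{Coker}

\title[Riemann--Roch for matrix factorizations]
{Riemann--Roch for matrix factorizations from the smooth case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shoemaker defined a Chern character from matrix factorizations of a function
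$w$ to its critical cohomology, and derived a Grothendieck--Riemann--Roch
theorem for it from the singular Riemann--Roch theorem of
Baum--Fulton--MacPherson. We give a short proof that needs only Grothendieck's
theorem for smooth varieties. It uses the smooth variety $sw=t(1-t)$, whose
ordinary cohomology contains the cohomology with supports in $w=0$.
\end{abstract}

\maketitle
\tableofcontents

Let $g\colon M\to M'$ be a proper morphism of smooth quasi-projective complex
varieties, let $F$ be a coherent sheaf on $M$, and write
$g_*F=\sum(-1)^i[R^ig_*F]$. The classical Grothendieck--Riemann--Roch theorem
states that
\begin{equation}\label{e:classical}
 g_*\bigl(\Td_M\cup\ch F\bigr)=\Td_{M'}\cup\ch(g_*F)
 \qquad\text{in } H^*(M';\QQ).
\end{equation}
Baum, Fulton and MacPherson \cite{BFM75, BFM79} extended it to singular
varieties, and Shoemaker \cite{Sho26a} used their extension to obtain a version
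for matrix factorizations. We show that his theorem already follows from
\eqref{e:classical}.

\subsection{Landau--Ginzburg models and matrix factorizations}

A \emph{Landau--Ginzburg (LG) model} $(Y,w)$ consists of a smooth
quasi-projective complex variety $Y$ and a regular function $w\neq0$. We write
$X$ for the zero scheme of $w$. A \emph{matrix factorization}
$\cc E=(E_0,E_1,\phi_0,\phi_1)$ consists of vector bundles on $Y$ and maps
$\phi_0\colon E_0\to E_1$, $\phi_1\colon E_1\to E_0$ whose composites in both
orders are multiplication by $w$. Their derived category is $\MF(Y,w)$.

For $U\subset Y$ put $U_{<0}=\{y\in U:\operatorname{Re}w(y)<0\}$. The
\emph{critical cohomology} and \emph{critical $K$-theory} are
\[
 \cc H(Y,w;\QQ)=\varinjlim_U H^*(U,U_{<0};\QQ),\qquad
 \cc K^0(Y,w)=\varinjlim_U \Ktop^0(U,U_{<0}),
\]
where $U$ runs over the Euclidean open neighborhoods of $X$. As $\phi_1$ is
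invertible off $X$, the two-term complex $\phi_1\colon E_1\to E_0$ has a class
$[\phi_1]\in\cc K^0(Y,w)$.

A \emph{morphism of LG models} $f\colon(Y,w)\to(Y',w')$ is a morphism of
varieties with $w=w'\circ f$. It is called \emph{proper} if it is a proper map
over some Euclidean neighborhood of the zero scheme $X'$ of $w'$.

\subsection{Results}

We give a new proof of the main theorem of \cite{Sho26a}, including the
existence of the Chern character.

\begin{theorem}[{\cite[Theorem~0.1]{Sho26a}}]\label{t:main}
The rule $\cc E\mapsto\Td_Y\cup\ch[\phi_1]$ defines a homomorphism
$\tau_{(Y,w)}\colon K_0(\MF(Y,w))\to\cc H(Y,w;\QQ)$. For every proper morphism
of LG models $f\colon(Y,w)\to(Y',w')$, the square
\[
\begin{tikzcd}[column sep=large]
K_0(\MF(Y,w)) \ar[d,"f_*"'] \ar[r,"{\tau_{(Y,w)}}"] &
\cc H(Y,w;\QQ) \ar[d,"f_*"]\\
K_0(\MF(Y',w')) \ar[r,"{\tau_{(Y',w')}}"] & \cc H(Y',w';\QQ)
\end{tikzcd}
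\]
commutes.
\end{theorem}

The standing assumption $\operatorname{Crit}(w)\subset X$ of \cite{Sho26a} is
not needed.

Formula \eqref{e:classical} for $f$ itself is too weak to give the theorem. One
wants an identity in $H^*(Y',Y'\setminus X';\QQ)$, and the map from this group to
$H^*(Y';\QQ)$ can be zero, as it is when $Y'=\CC^n$. We therefore pass to the
smooth variety
\[
 \wh Y=\{(y,s,t)\in Y\times\CC^2 : s\,w(y)=t(1-t)\}.
\]
It is the union of two copies of $Y\times\CC$, and this gives a natural
\emph{injection}
\[
 H^*(Y,Y\setminus X;\QQ)\hookrightarrow H^*(\wh Y;\QQ).
\]
The identity we want is then \eqref{e:classical} for the map $\wh Y\to\wh Y'$.

\subsection{$K$-theory}

The same argument gives the integral version, with \eqref{e:classical} replaced
by its counterpart in the topological $K$-theory of smooth varieties.

\begin{theorem}[{\cite[Theorems~3.1 and 4.1(1)]{Sho26a}}]\label{t:mainK}
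The rule $\cc E\mapsto[\phi_1]$ defines a homomorphism
$\alpha_{(Y,w)}\colon K_0(\MF(Y,w))\to\cc K^0(Y,w)$, and
$f_*\alpha_{(Y,w)}=\alpha_{(Y',w')}f_*$ for every proper morphism of LG models.
\end{theorem}

We prove the two theorems together. Section~\ref{ss:further}, which is not used
in their proof, derives the other identities of \cite[Theorem~4.1]{Sho26a}. We do
not revisit the results of that paper on Sebastiani--Thom sums or geometric
phases.

\subsection{Relation to other works}\label{ss:related}

The proof in \cite{Sho26a} passes through the topological $K$-homology of the
singular scheme $X$. It takes three results from \cite{BFM79}: the covariance of
the map $\Kalg(X)\to K_0^{\mathrm{top}}(X)$, its linearity over vector bundles on
$X$, and the covariance of the homological Chern character. Our proof of
Theorem~\ref{t:main} uses none of them. In their place it uses
\eqref{e:classical} and two elementary lemmas, \ref{l:key} and \ref{l:vanish}. We
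keep from \cite{Sho26a} the definitions and the passage to sheaves on $X$ by
Orlov's equivalence, through which $f_*$ is defined.

The class $[\phi_1]$ goes back to Buchweitz and van Straten \cite{BvS} for
isolated singularities, and Brown \cite{Bro} studied it as a map on Grothendieck
groups. The homotopy in Lemma~\ref{l:vanish} is not new. The deformation of one
factor by the adjoint of the other is from \cite[\S4]{BvS}, and Shoemaker's
sequel \cite{Sho26b} uses $\phi_1-\phi_0^*$ to define a localized Chern character.
The Hirzebruch--Riemann--Roch formula proved there again relies on
\cite{BFM75, BFM79}. P\u{a}durariu and Toda \cite[Theorem~6.11]{PT} prove a
related Grothendieck--Riemann--Roch theorem for the topological $K$-theory of the
dg category of matrix factorizations, with values in monodromy invariant
vanishing cohomology.

The variety $\wh Y$ is an affine line bundle over the non-separated scheme
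obtained from $Y$ by doubling $X$. It thus combines Jouanolou's device \cite{Jou}
with the familiar topological method of turning relative classes into absolute
classes on a double. For $Y=\CC$ and $w=y$ it is the quadric surface among the
models of motivic spheres that Asok, Doran and Fasel \cite{ADF} use for
clutching. Our contribution is to use this variety to remove the supports from
the Riemann--Roch formula. We know of no earlier use of it for that purpose.

\subsection{Statement on the use of AI}

This note was written by an AI model, Claude. Borrowed ideas are attributed in
Section~\ref{ss:related}.

\section{Matrix factorizations}

We recall how $K_0(\MF(Y,w))$ and its pushforward are described by sheaves. Let
$\Kalg$ denote the Grothendieck group of coherent sheaves.

\subsection{Categories of singularities}

\begin{theorem}[Orlov \cite{Orl}]
For an LG model $(Y,w)$, the functor $\cc E\mapsto\Coker\phi_1$ is a triangulated
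equivalence $\MF(Y,w)\to\mathrm D^b(X)/\mathrm{Perf}(X)$.
\end{theorem}

On a quasi-projective scheme, perfect complexes are represented by bounded
complexes of vector bundles. Taking Grothendieck groups therefore gives
\begin{equation}\label{e:orlov}
 K_0(\MF(Y,w))=\Kalg(X)\big/\bigl\langle[P]:P\text{ locally free on }X\bigr\rangle .
\end{equation}

\subsection{Proper morphisms}

\begin{lemma}\label{l:shrink}
A proper morphism of LG models $f\colon(Y,w)\to(Y',w')$ is projective over a
Zariski open neighborhood of $X'$.
\end{lemma}

\begin{proof}
Embed $Y$ as a locally closed subvariety of $Y'\times\PP^n$ over $Y'$, and let
$\overline Y$ be its closure, which is the same in the Zariski and Euclidean
topologies. The image $B\subset Y'$ of $\overline Y\setminus Y$ is Zariski closed,
and $f$ is projective over $Y'\setminus B$. If $f$ is proper over a Euclidean open
set $U'\supset X'$, then $f^{-1}(U')$ is closed in $U'\times\PP^n$, so $B$ misses
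$U'$.
\end{proof}

In particular $X\to X'$ is projective. Its derived pushforward preserves perfect
complexes \cite[Proposition~6.1 and Remark~6.2]{PV}. By definition, the map $f_*$
on $K_0(\MF)$ is the one induced through \eqref{e:orlov} by
$f_*\colon\Kalg(X)\to\Kalg(X')$.

\section{Critical cohomology and $K$-theory}

From now on $h$ denotes either rational singular cohomology or representable
complex $K$-theory, in all degrees. For a closed subset $A$ of a complex manifold
$M$, write $h_A(M)=h(M,M\setminus A)$.

\subsection{Homomorphisms}\label{ss:hom}

We use three operations on these groups:
\begin{enumerate}
\item[(a)] enlarging the support, $h_A(M)\to h_B(M)$ for $A\subset B$;
\item[(b)] restricting to an open subset, $h_A(M)\to h_{A\cap U}(U)$;
\item[(c)] pulling back, $h_A(M)\to h_{A\times\CC}(M\times\CC)$.
\end{enumerate}
The map (b) is an isomorphism when $A\subset U$, by excision, and (c) is always an
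isomorphism.

A proper holomorphic map $g\colon M\to M'$ with $g(A)\subset A'$ has the usual
Gysin map $g_*\colon h_A(M)\to h_{A'}(M')$; see for instance \cite{FM}. To recall
it, take a smooth embedding $e$ of $M$ into a closed ball $\Delta\subset\CC^N$,
with $N$ large. Then $(g,e)$ is a closed embedding into $M'\times\CC^N$, whose
normal bundle gets a complex structure from those of $M$ and $M'$. The map $g_*$
is the composite
\[
 h_A(M)\cong h_{(g,e)(A)}(M'\times\CC^N)\longrightarrow
 h_{A'\times\Delta}(M'\times\CC^N)\cong h_{A'}(M'),
\]
whose outer maps are Thom isomorphisms. By their naturality, $g_*$ commutes with
(a), with (b) for open subsets of $M'$ and their preimages, and with (c). In
cohomology it is Poincar\'e dual to the pushforward of Borel--Moore homology.

For an LG model put $h(Y,w)=\varinjlim_U h(U,U_{<0})$. Operations (a) and (b) give
a map
\[
 \rho\colon h_X(Y)\longrightarrow h(Y,w).
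\]
Let $f\colon(Y,w)\to(Y',w')$ be a proper morphism of LG models. These groups
depend only on neighborhoods of $X$ and $X'$, so by Lemma~\ref{l:shrink} we may
assume that $Y\to Y'$ is projective. For an open set $U\supset X$, the set
$U'=Y'\setminus f(Y\setminus U)$ is an open neighborhood of $X'$ with
$f^{-1}(U')\subset U$. Preimages of neighborhoods of $X'$ are therefore cofinal
among neighborhoods of $X$, and the Gysin maps
\[
 h\bigl(f^{-1}(U'),f^{-1}(U')_{<0}\bigr)\longrightarrow h(U',U'_{<0})
\]
have a limit $f_*\colon h(Y,w)\to h(Y',w')$. This is the pushforward of
\cite{Sho26a}. As Gysin maps commute with (a) and (b), we have
\begin{equation}\label{e:rho}
 f_*\,\rho=\rho'\,f_*.
\end{equation}

\subsection{Removing the supports}

For an LG model $(Y,w)$, define closed subschemes
\[
 \wh Y=\{sw=t(1-t)\}\subset Y\times\CC^2,\qquad D=\{w=t=0\}\subset\wh Y .
\]
Let $V\subset\wh Y$ be the open set where $w\neq0$ or $t\neq1$. It contains $D$.
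The function
\[
 u=\frac tw=\frac s{1-t}
\]
is regular on $V$, and $(y,u)\colon V\to Y\times\CC$ is an isomorphism, with inverse
given by $t=uw$, $s=u(1-uw)$. It identifies $D$ with $X\times\CC$.

The involution $t\mapsto1-t$ of $\wh Y$ exchanges $V$ and $\wh Y\setminus D$. Thus
$\wh Y$ is covered by the two open sets $V$ and $\wh Y\setminus D$, each isomorphic
over $Y$ to $Y\times\CC$. In particular $\wh Y$ is a smooth quasi-projective
variety. Using (c), (b) and (a) in turn, define
\begin{equation}\label{e:iota}
 \iota\colon\ h_X(Y)\xrightarrow{\ \cong\ }h_D(V)
 \xleftarrow{\ \cong\ }h_D(\wh Y)\longrightarrow h(\wh Y).
\end{equation}

\begin{lemma}\label{l:key}
The map $\iota$ is injective.
\end{lemma}

\begin{proof}
The composite of pullbacks $h(Y)\to h(\wh Y)\to h(\wh Y\setminus D)$ is an
isomorphism, since $\wh Y\setminus D\cong Y\times\CC$ over $Y$. So
$h(\wh Y)\to h(\wh Y\setminus D)$ is surjective in every degree. By the long exact
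sequence of the pair, $h_D(\wh Y)\to h(\wh Y)$ is injective.
\end{proof}

\section{Chern character}

\subsection{Riemann--Roch for smooth varieties}

A bounded complex of topological vector bundles on a manifold $M$, exact off a
closed set $A$, has a class in $\Ktop^0(M,M\setminus A)$. This class is natural,
additive in short exact sequences, invariant under homotopies of such complexes,
and zero if the complex is exact everywhere \cite[Appendix~1]{BFM79}.

Now let $A$ be a closed subscheme of a smooth quasi-projective variety $M$. A
coherent sheaf $F$ on $A$ has a finite locally free resolution $E_\bullet$ on $M$.
Set
\begin{align*}
 \alpha^M_A(F)&=[E_\bullet]\in\Ktop^0(M,M\setminus A),\\
 \tau^M_A(F)&=\Td_M\cup\ch[E_\bullet]\in H^*(M,M\setminus A;\QQ).
\end{align*}
These are well-defined homomorphisms on $\Kalg(A)$, because any two resolutions
are dominated by a third and short exact sequences lift to resolutions
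\cite[B.8.3]{Ful}. We write $c^M_A\colon\Kalg(A)\to h_A(M)$ for either one,
according to the choice of $h$, and $c^M$ when $A=M$.

The maps $c^M_A$ commute with (a), with (b) for Zariski open subsets, and with
(c). For (a) the resolution is unchanged. For (b) and (c) a resolution pulls back
to a resolution, and the Todd class pulls back to the Todd class.

The following statement, in which there are no supports and no singular
varieties, is the only Riemann--Roch theorem we use.

\begin{theorem}\label{t:smooth}
If $g\colon M\to M'$ is a proper morphism of smooth quasi-projective varieties,
then $g_*c^M(F)=c^{M'}(g_*F)$ in $h(M')$ for all $F\in\Kalg(M)$.
\end{theorem}

In cohomology this is Grothendieck's formula \eqref{e:classical}; see \cite{BS} or
\cite[Theorem~15.2 and \S19.1]{Ful}. That case is all that Theorem~\ref{t:main}
requires. The $K$-theoretic form goes back to Atiyah and Hirzebruch \cite{AH}; in
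the generality stated it is the nonsingular case of \cite{BFM79}.

\subsection{The construction of $\alpha_{(Y,w)}$ and $\tau_{(Y,w)}$}

\begin{lemma}\label{l:vanish}
If $P$ is locally free on $X$, then $\rho\,c^Y_X(P)=0$.
\end{lemma}

\begin{proof}
It is enough to treat $c=\alpha$, since $\Td_Y\cup\ch$ commutes with $\rho$. Choose
a surjection $E_0\to P$ from a vector bundle on $Y$. Let $\phi\colon E_1\to E_0$ be
its kernel, and let $\psi\colon E_0\to E_1$ be multiplication by $w$. Near a point
of $X$, the bundle $E_0$ has a frame whose first $r$ members map to a frame of $P$
and whose other members map to zero. Hence $E_1$ is locally free of the same rank
as $E_0$, and in suitable local frames
\begin{equation}\label{e:local}
 \phi=\begin{pmatrix}wI_r&0\\0&I\end{pmatrix},\qquad
 \psi=\begin{pmatrix}I_r&0\\0&wI\end{pmatrix}.
\end{equation}

Choose Hermitian metrics and, following \cite{BvS}, put
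$\sigma_\lambda=\phi-\lambda\psi^*\colon E_1\to E_0$ for $0\le\lambda\le1$. Then
\begin{equation}\label{e:homotopy}
 \psi\,\sigma_\lambda=w-\lambda\,\psi\psi^*.
\end{equation}
On $Y_{<0}$ every eigenvalue of the right side has negative real part, so every
$\sigma_\lambda$ is invertible there.

Suppose that $\sigma_1v=0$ at a point of $X$. By \eqref{e:homotopy} we have
$\psi\psi^*v=0$, hence $\psi^*v=0$, and then $\phi v=0$. So $v$ is orthogonal to
$\im\psi$ and lies in $\ker\phi$. These two subspaces of the fiber are equal by
\eqref{e:local}, so $v=0$. It follows that $\sigma_1$ is invertible on an open
neighborhood $U$ of $X$. The image of $\alpha^Y_X(P)$ in $\Ktop^0(U,U_{<0})$ is
therefore $[\sigma_0]=[\sigma_1]=0$.
\end{proof}

By \eqref{e:orlov} and Lemma~\ref{l:vanish}, the maps $\rho\,\alpha^Y_X$ and
$\rho\,\tau^Y_X$ descend to homomorphisms $\alpha_{(Y,w)}$ and $\tau_{(Y,w)}$ on
$K_0(\MF(Y,w))$. For a matrix factorization $\cc E$, the map $\phi_1$ is injective
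and so resolves $\Coker\phi_1$. Thus
\begin{equation}\label{e:formula}
 \alpha_{(Y,w)}(\cc E)=[\phi_1],\qquad
 \tau_{(Y,w)}(\cc E)=\Td_Y\cup\ch[\phi_1].
\end{equation}
This proves the first assertions of Theorems~\ref{t:main} and \ref{t:mainK}.

\section{Grothendieck--Riemann--Roch}

\subsection{Proper pushforward}

\begin{proposition}\label{p:supports}
Let $f\colon(Y,w)\to(Y',w')$ be a morphism of LG models such that $Y\to Y'$ is
projective. For every coherent sheaf $F$ on $X$,
\[
 f_*\,c^Y_X(F)=c^{Y'}_{X'}(f_*F)\qquad\text{in }h_{X'}(Y').
\]
\end{proposition}

\begin{proof}
Let $\wh F$ be the pullback of $F$ to $D=X\times\CC$, regarded as a coherent sheaf
on $\wh Y$. The maps $c$ commute with each arrow of \eqref{e:iota}, so
\[
 \iota\,c^Y_X(F)=c^{\wh Y}(\wh F),
\]
and likewise on $Y'$.

Define $\wh f\colon\wh Y\to\wh Y'$ by $(y,s,t)\mapsto(f(y),s,t)$. Since
$w=w'\circ f$, this is a base change of $f$, hence projective. The preimages of
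$V'$ and $D'$ are $V$ and $D$, and the restriction $V\to V'$ is
$f\times\mathrm{id}_\CC$. So the Gysin maps also commute with each arrow of
\eqref{e:iota}, which gives $\iota'f_*=\wh f_*\iota$. Flat base change along
$X'\times\CC\to X'$ gives $\wh f_*\wh F=\wh{f_*F}$.

Applying Theorem~\ref{t:smooth} to $\wh f$ in the middle step, we obtain
\[
 \iota'\bigl(f_*\,c^Y_X(F)\bigr)
 =\wh f_*\,c^{\wh Y}(\wh F)
 =c^{\wh Y'}(\wh f_*\wh F)
 =\iota'\bigl(c^{Y'}_{X'}(f_*F)\bigr).
\]
By Lemma~\ref{l:key} we may cancel $\iota'$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and \ref{t:mainK}]
By \eqref{e:orlov}, it remains to show that
\[
 f_*\,\rho\,c^Y_X(F)=\rho'\,c^{Y'}_{X'}(f_*F)
\]
for every coherent sheaf $F$ on $X$. Neither side changes if we replace $Y'$ by a
Zariski open neighborhood of $X'$ and $Y$ by its preimage. By
Lemma~\ref{l:shrink} we may thus assume that $Y\to Y'$ is projective. Now apply
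$\rho'$ to Proposition~\ref{p:supports} and use \eqref{e:rho}.
\end{proof}

\subsection{Further compatibilities}\label{ss:further}

The other identities of \cite[Theorem~4.1]{Sho26a} need no further
Riemann--Roch input.

\subsubsection*{Shift and pullback}
Since $[\cc E[1]]=-[\cc E]$ in $K_0$, the shift changes the sign of
$\alpha_{(Y,w)}$. Formula \eqref{e:formula} shows that $\alpha_{(Y,w)}$ commutes with
pullback along morphisms of LG models. It also shows that
$g^*\alpha_{(Y,w)}(\cc E)=[g^*E_0]-[g^*E_1]$ in $\Ktop^0(S)$ for any morphism
$g\colon S\to X$.

\subsubsection*{Pushforward from a singular variety}
Let $g\colon S\to X$ be proper, with $S$ quasi-projective. Choose a closed
embedding $S\subset X\times\PP^n$ over $X$, and let $p\colon M=Y\times\PP^n\to Y$ be
the projection. Then $h_S(M)$ is the $K$-homology or Borel--Moore homology of $S$,
the homological pushforward along $g$ is $p_*\colon h_S(M)\to h_X(Y)$, and $c^M_S$
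is by definition the transformation of \cite{BFM75, BFM79}. Enlarge the support
from $S$ to $X\times\PP^n$ and apply Proposition~\ref{p:supports} to $p$. This
gives the required identity
\[
 \rho\,p_*\,c^M_S(F)=\rho\,c^Y_X(g_*F),\qquad F\in\Kalg(S).
\]

\subsubsection*{The module structure}
Let $P$ be locally free and $F$ coherent on $X$. Treating the connected components
of $X$ one at a time, we may assume that $P$ has constant rank $r$. Write $P$ as a
quotient of a vector bundle $E$ on $Y$. Let $p\colon G\to Y$ be the Grassmann bundle
of rank $r$ quotients of $E$, with universal quotient $Q$, and let
$\gamma\colon X\to G$ be the section with $\gamma^*Q=P$.

Extend $P$ to a topological bundle $\widetilde P$ near $X$. The bundles $Q$ and
$p^*\widetilde P$ are isomorphic on $\gamma(X)$, hence near it, so they act in the
same way on the class $a=\alpha^G_{\gamma(X)}(\gamma_*F)$. Apply
Proposition~\ref{p:supports} for $p$ to the sheaves $Q\otimes\gamma_*F$ and
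$\gamma_*F$. Together with the projection formula, this gives
\[
 \alpha^Y_X(P\otimes F)=p_*([Q]\cdot a)=[\widetilde P]\cdot p_*a
 =[\widetilde P]\cdot\alpha^Y_X(F).
\]
Applying $\rho$ shows that $\alpha_{(Y,w)}$ is linear over the Grothendieck ring of
vector bundles on $X$.

\end{document}
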